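\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Transport equations with integral terms]{A short proof of well-posedness for transport equations with integral terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence, uniqueness and stability theorem of De Lellis, Gwiazda and \'Swierczewska-Gwiazda for transport equations with Sobolev coefficients and an integral term. We treat that term as a bounded operator on $L^p$ and never change variables inside it. The theorem then follows from one contraction estimate and the strong convergence of the operators of composition with the flow. Neither a triangular structure of the fields nor the convergence of their divergences is needed. Uniqueness holds among renormalized, or equivalently Lagrangian, solutions, the class in which the original proof works. Among all distributional solutions it holds in the DiPerna--Lions range of exponents and is false in general.
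\end{abstract}

\maketitle

\section{Introduction}

Let $d=n+j$, write $y=(x,r)\in\R^n\times\R^j$ and set $Q=(0,T)\times\R^d$. We study the problem
\begin{equation}\label{E}
\partial_t u+b\cdot\nabla u=K(t)u\quad\text{in }Q,\qquad u(0,\cdot)=u_0,
\end{equation}
in which $K(t)$ integrates in the variable $r$ only:
\begin{equation}\label{K}
(K(t)g)(x,r)=\int_{\R^j}\gamma(t,x,r,\tilde r)\,g(x,\tilde r)\,d\tilde r .
\end{equation}
Function spaces are over $\R^d$ unless indicated otherwise, and $p'$ is the exponent conjugate to $p$. The field $b:Q\to\R^d$ is subject to the conditions of DiPerna and Lions.

\begin{assumption}\label{A}\
\begin{itemize}
\item[(B1)] $\dv b\in L^1(0,T;L^\infty)$;
\item[(B2)] $b\in L^1(0,T;W^{1,q}_{loc})$ for some $1\le q\le\infty$;
\item[(B3)] $|b|/(1+|y|)\in L^1(0,T;L^1)+L^1(0,T;L^\infty)$.
\end{itemize}
\end{assumption}

We call $w$ a \emph{weak solution} with source $h$ and datum $w_0\in L^1_{loc}$ if $w$, $wb$, $w\dv b$ and $h$ lie in $L^1(0,T;L^1_{loc})$ and
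\begin{equation}\label{weak}
\int_Q\big[w\,(\partial_t\psi+b\cdot\nabla\psi+\psi\dv b)+h\psi\big]+\int_{\R^d}w_0\,\psi(0,\cdot)=0
\end{equation}
for all $\psi\in C_c^\infty([0,T)\times\R^d)$. For \eqref{E} the source is $Ku$. We call $u$ a \emph{renormalized solution} of \eqref{E} if $\beta(u)$ is a weak solution with source $\beta'(u)Ku$ and datum $\beta(u_0)$ whenever $\beta\in C^1(\R)$ and $\beta,\beta'$ are bounded.

\begin{theorem}[Existence, uniqueness and stability]\label{main}
Let $b$ satisfy Assumption \ref{A}, let $1\le p<\infty$ and $u_0\in L^p$, and let
\[
\gamma\in L^1\big(0,T;L^\infty(\R^n;L^p(\R^j;L^{p'}(\R^j)))\big).
\]
\begin{itemize}
\item[(a)] Problem \eqref{E} has exactly one renormalized solution $u$ in $L^\infty(0,T;L^p)$, and $u\in C([0,T];L^p)$. If $b\in L^1(0,T;L^{p'}_{loc})$, then $u$ is a weak solution. If $q\ge p'$, it is the only weak solution in $L^\infty(0,T;L^p)$.
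\item[(b)] Let $b_k$ satisfy Assumption \ref{A}, with
\begin{equation}\label{bk}
b_k\to b\ \text{ in }L^1(0,T;L^1_{loc}),\qquad \sup_k\|\dv b_k\|_{L^1(0,T;L^\infty)}<\infty .
\end{equation}
Then the corresponding solutions $u_k$ with datum $u_0$ converge to $u$ in $C([0,T];L^p)$.
\end{itemize}
\end{theorem}

\begin{remark}
This is Theorem 1.2 of De Lellis, Gwiazda and \'Swierczewska-Gwiazda \cite{DGS}, with fewer hypotheses and a stronger convergence. They also assume that $b=(b^{(1)}(t,x),b^{(2)}(t,x,r))$, that the bounds in (B2) and (B3) are uniform in $k$, and that both $b_k$ and $\dv b_k$ converge in $L^1(0,T;L^{p'}_{loc})$. They conclude convergence in $C([0,T];L^p_{loc})$.

The class of solutions needs care. The statement in \cite{DGS} speaks simply of solutions, while its proof concerns those which satisfy the equation along the flow. These are exactly the renormalized solutions (Lemma \ref{fixed}). Read as a claim about all weak solutions for every $q\ge1$, the uniqueness statement is false even for $\gamma=0$; see Section \ref{s:weak}.
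\end{remark}

\subsection{Lagrangian and Eulerian variables}
For $\gamma=0$ the theory is due to DiPerna and Lions \cite{DL}; Ambrosio \cite{Am} extended it to $BV$ fields. As explained in \cite{DGS}, the usual stability argument breaks down for \eqref{E}, because $K$ is not compact and the equation for $\beta(u)$ is not closed. The remedy found there, which we keep, is to solve a fixed point problem along the flow.

In \cite{DGS} the integration variable $\tilde r$ in \eqref{K} is also moved by the flow. This takes a change of variables on each fibre $\{x\}\times\R^j$, hence the triangular form of $b$, and it puts a quotient of two densities into the kernel. Stability then requires the strong convergence of these densities, for which the divergences are assumed to converge. It also uses the convergence of the inverse flows, an estimate on trajectories coming from infinity, and a compactness argument for the transformed operators.

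All these steps disappear if $K$ is left in Eulerian variables. With $S(t)$ denoting composition with the flow, the equation reads $(Su)'=SKu$. When $b$ is replaced by $b_k$, only $S$ changes, and the error is controlled by $S_k-S$ applied to the two \emph{fixed} functions $u$ and $Ku$; see \eqref{key}.

The tools are classical. Bounded perturbations are handled by Duhamel's formula, as in Phillips \cite{Ph}, and the weighted norm is Bielecki's \cite{Bi}. Lemma \ref{dict} is standard; compare Colombo, Crippa and Spirito \cite[Section 3]{CCS}, from whom we also borrow the truncation in Lemma \ref{fixed}. Lemma \ref{conv} is a form of the known stability of flows. Its proof combines weak convergence for the continuity equation, as in \cite{Am} and \cite[Theorem 3.4]{GT}, with the device from \cite{DL} of passing to the limit in a function and in its square. We prove both lemmas, so that Theorem \ref{main} rests only on the existence of the flow and the commutator lemma.

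\subsection{Motivation}
In the model of concentrated polymers described in \cite{DGS}, $x$ is the position of a chain, $r$ is its length, and $K$ accounts for fragmentation. The solvent velocity solves a system of Navier--Stokes type, so only Sobolev bounds on $b$ are available. It enters the kernel as well, and Remark \ref{vary} therefore allows $K$ to vary with $k$.

\section{Regular Lagrangian flows}

We quote two results of DiPerna and Lions. For the first see \cite[Section III]{DL}, or \cite{AC} and \cite[Section 2]{CCS}. The second is \cite[Lemma II.1]{DL}.

\begin{theorem}\label{flow}
Let $b$ satisfy Assumption \ref{A} and let $M\ge\exp\|\dv b\|_{L^1(0,T;L^\infty)}$. There is a Borel map $X:[0,T]\times\R^d\to\R^d$, the regular Lagrangian flow of $b$, with the following properties. For a.e.\ $y$, the curve $X(\cdot,y)$ is absolutely continuous and solves $\partial_tX=b(t,X)$, $X(0,y)=y$. For every $t$, the map $X(t,\cdot)$ is a.e.\ invertible, with measurable inverse, and
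\begin{equation}\label{compr}
M^{-1}\mathcal L^d\le X(t,\cdot)_\sharp\mathcal L^d\le M\mathcal L^d .
\end{equation}
\end{theorem}

\begin{theorem}\label{comm}
Let $1\le\sigma\le\infty$, $w\in L^\infty(0,T;L^\sigma_{loc})$ and $b\in L^1(0,T;W^{1,\sigma'}_{loc})$. Put $b\cdot\nabla w=\dv(wb)-w\dv b$, and let $\eta_\eps$ be a standard mollifier on $\R^d$. Then
\[
b\cdot\nabla(w*\eta_\eps)-(b\cdot\nabla w)*\eta_\eps\to0\quad\text{in }L^1(0,T;L^1_{loc}).
\]
\end{theorem}

By Theorem \ref{flow}, the operator $S(t)g:=g\circ X(t,\cdot)$ is an isomorphism of $L^p$, and
\begin{equation}\label{S}
\|S(t)\|\le M,\qquad \|S(t)^{-1}\|\le M .
\end{equation}
The first lemma relates the weak formulation to the formula
\begin{equation}\label{L}
w(t,X(t,y))=w_0(y)+\int_0^t h(s,X(s,y))\,ds\quad\text{for a.e. }(t,y)\in Q .
\end{equation}

\begin{lemma}\label{dict}
Let $b$ satisfy Assumption \ref{A}, and let $w\in L^\infty(0,T;L^\sigma_{loc})$ with $1\le\sigma\le\infty$, $w_0\in L^1_{loc}$ and $h\in L^1(0,T;L^1_{loc})$.
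\begin{itemize}
\item[(i)] If $w$ is a weak solution and $q\ge\sigma'$, then \eqref{L} holds. In particular it holds for every bounded weak solution.
\item[(ii)] For $c\in L^1(0,T;L^\infty)$, the equation $\partial_tw+b\cdot\nabla w=cw$ has at most one bounded weak solution with a given datum.
\item[(iii)] If \eqref{L} holds and $wb\in L^1(0,T;L^1_{loc})$, then $w$ is a weak solution.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $E_R=\{y:\sup_t|X(t,y)|<R\}$ exhaust almost all of $\R^d$, and by \eqref{compr}
\begin{equation}\label{ER}
\int_0^T\!\!\int_{E_R}|g(t,X(t,y))|\,dy\,dt\le M\|g\|_{L^1((0,T)\times B_R)} .
\end{equation}
In particular the integral in \eqref{L} exists for a.e.\ $y$.

(i) Let $w^\eps=w*\eta_\eps$. Since $\partial_tw^\eps=(h-b\cdot\nabla w)*\eta_\eps$, the function $w^\eps$ is absolutely continuous in time with values in $C^1(\overline B_R)$ for each $R$, and $w^\eps(0)=w_0*\eta_\eps$. The chain rule along the trajectories gives \eqref{L} for $w^\eps$, with datum $w_0*\eta_\eps$ and source $h^\eps=\partial_tw^\eps+b\cdot\nabla w^\eps$. By Theorem \ref{comm}, $h^\eps\to h$ in $L^1(0,T;L^1_{loc})$. Using \eqref{ER}, let $\eps\to0$ in $L^1((0,T)\times E_R)$.

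(ii) By (i), the difference $w$ of two solutions satisfies $\|w(t)\|_\infty\le\int_0^t\|c(s)\|_\infty\|w(s)\|_\infty\,ds$ for a.e.\ $t$. Gronwall's lemma gives $w=0$.

(iii) Put $J(t,y)=\exp\int_0^t\dv b(s,X(s,y))\,ds\le M$. Let $m\in L^\infty(Q)$ be the density of the image of $J\,dt\,dy$ under $(t,y)\mapsto(t,X(t,y))$. Let $F\in L^1(Q)$ be the expression in square brackets in \eqref{weak}. By \eqref{L}, for a.e.\ $y$ the function $t\mapsto J(t,y)\,(w\psi)(t,X(t,y))$ agrees a.e.\ with an absolutely continuous one, which goes from $w_0(y)\psi(0,y)$ to $0$ and has derivative $J(t,y)F(t,X(t,y))$. Integrating in $t$ and $y$,
\[
\int_Q mF+\int_{\R^d}w_0\,\psi(0,\cdot)=0 .
\]
For $w=w_0=1$ and $h=0$, this says that $m$ is a bounded weak solution with source $0$ and datum $1$. So is the constant $1$, hence $m=1$ by (ii). The identity above is therefore \eqref{weak}.
\end{proof}

The second lemma is the only place where $b_k$ and $b$ are compared. We write $X_k$ and $S_k$ for the flow and the operators of $b_k$. By \eqref{bk}, one constant $M$ serves for $b$ and all $b_k$.

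\begin{lemma}\label{conv}
Let $b$ and $b_k$ satisfy Assumption \ref{A} and \eqref{bk}, and let $1\le p<\infty$. If $t_k\to t$ in $[0,T]$ and $g_k\to g$ in $L^p$, then $S_k(t_k)g_k\to S(t)g$ in $L^p$.
\end{lemma}

\begin{proof}
Fix $a\in L^\infty$. Let $\rho_k$ be the density of the image of $a(y)\,ds\,dy$ under $(s,y)\mapsto(s,X_k(s,y))$, so that $|\rho_k|\le M\|a\|_\infty$. For $\psi\in C_c^\infty([0,T]\times\R^d)$ and $\tau\in[0,T]$, the chain rule gives
\begin{equation}\label{rho}
\int a\,S_k(\tau)\psi(\tau,\cdot)=\int a\,\psi(0,\cdot)+\int_0^\tau\!\!\int\rho_k\,(\partial_t\psi+b_k\cdot\nabla\psi).
\end{equation}
The same holds for the density $\rho$ defined by $X$. Take $\tau=T$ and $\psi$ vanishing near $T$. Since $b_k\to b$ in $L^1(0,T;L^1_{loc})$, every weak$^*$ limit point of $(\rho_k)$ in $L^\infty(Q)$ is, like $\rho$, a weak solution of $\partial_tw+b\cdot\nabla w=-w\dv b$ with datum $a$. Thus $\rho_k\overset{*}{\rightharpoonup}\rho$ by Lemma \ref{dict}(ii).

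Now take $\tau=t_k$ and $\psi=\phi\in C_c^\infty(\R^d)$ in \eqref{rho}. As $\mathbf 1_{(0,t_k)}b_k\cdot\nabla\phi\to\mathbf 1_{(0,t)}b\cdot\nabla\phi$ in $L^1(Q)$, we get
\[
\int a\,S_k(t_k)\phi\to\int a\,S(t)\phi\qquad\text{for all }a\in L^\infty,\ \phi\in C_c^\infty .
\]
Apply this to the pairs $(1,\phi^2)$ and $(S(t)\phi,\phi)$. Composition commutes with squaring, so
\[
\|S_k(t_k)\phi-S(t)\phi\|_2^2=\int S_k(t_k)(\phi^2)-2\int S(t)\phi\;S_k(t_k)\phi+\int S(t)(\phi^2)\to0 .
\]
The difference $S_k(t_k)\phi-S(t)\phi$ is bounded by $2\|\phi\|_\infty$ and vanishes outside a set of measure at most $2M|\supp\phi|$. Hence it tends to $0$ in $L^p$ as well. The lemma follows from \eqref{S} and the density of $C_c^\infty$ in $L^p$.
\end{proof}

Taking $b_k=b$ shows that $S(t)$ is strongly continuous in $t$. So is $S(t)^{-1}$, by \eqref{S} and the identity $S(s)^{-1}-S(t)^{-1}=S(s)^{-1}\big(S(t)-S(s)\big)S(t)^{-1}$.

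\section{Proof of Theorem \ref{main}}

\subsection{The equation as a fixed point problem}
H\"older's inequality gives $|K(t)g|(x,r)\le\|\gamma(t,x,r,\cdot)\|_{p'}\|g(x,\cdot)\|_p$. Integrating the $p$-th power in $r$ and then in $x$, we find
\begin{equation}\label{kappa}
\|K(t)g\|_p\le\kappa(t)\|g\|_p,\qquad
\kappa(t):=\|\gamma(t)\|_{L^\infty_xL^p_rL^{p'}_{\tilde r}}\in L^1(0,T).
\end{equation}
Thus $Kv\in L^1(0,T;L^p)$ for $v\in L^\infty(0,T;L^p)$, and
\[
(Av)(t):=S(t)^{-1}\Big(u_0+\int_0^tS(s)K(s)v(s)\,ds\Big)
\]
defines an element of $C([0,T];L^p)$. The equation $u=Au$ is precisely \eqref{L} with $(w,w_0,h)=(u,u_0,Ku)$, that is, the Lagrangian formulation of \eqref{E}.

\begin{lemma}\label{fixed}
A function $u\in L^\infty(0,T;L^p)$ is a renormalized solution of \eqref{E} if and only if $u=Au$.
\end{lemma}

\begin{proof}
If $u=Au$, the chain rule in $t$ gives \eqref{L} for $(\beta(u),\beta(u_0),\beta'(u)Ku)$, and Lemma \ref{dict}(iii) applies. Conversely, if $u$ is renormalized, Lemma \ref{dict}(i) gives \eqref{L} for this triple with $\beta(z)=N\arctan(z/N)$. As $N\to\infty$ we have $\beta(z)\to z$ and $\beta'(z)\to1$, with $|\beta'|\le1$. Dominated convergence along a.e.\ trajectory yields $u=Au$.
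\end{proof}

\subsection{Existence and uniqueness}
Put $\Lambda(t)=2M^2\int_0^t\kappa$ and give $C([0,T];L^p)$ the equivalent norm $\|v\|_*=\max_te^{-\Lambda(t)}\|v(t)\|_p$. By \eqref{S} and \eqref{kappa},
\[
\|(Av-Aw)(t)\|_p\le\tfrac12\|v-w\|_*\int_0^t\Lambda'e^{\Lambda}\,ds\le\tfrac12e^{\Lambda(t)}\|v-w\|_* .
\]
So $A$ is a $\frac12$-contraction and has exactly one fixed point $u$. Every fixed point in $L^\infty(0,T;L^p)$ is continuous in time, so by Lemma \ref{fixed} $u$ is the only renormalized solution. If $b\in L^1(0,T;L^{p'}_{loc})$, then $u$ is a weak solution by Lemma \ref{dict}(iii). If $q\ge p'$, every weak solution in $L^\infty(0,T;L^p)$ is a fixed point of $A$ by Lemma \ref{dict}(i). This proves (a).

\subsection{Stability}
The map $A_k$ built from $S_k$ is a $\frac12$-contraction for the same norm. Hence $\|u_k-u\|_*\le\frac12\|u_k-u\|_*+\|A_ku-u\|_*$, that is,
\[
\|u_k-u\|_*\le2\|A_ku-u\|_* .
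\]
Substituting $u_0=S(t)u(t)-\int_0^tSKu\,ds$ in the definition of $A_ku$ gives
\[
S_k(t)(A_ku-u)(t)=(S-S_k)(t)\,u(t)+\int_0^t(S_k-S)(s)\,K(s)u(s)\,ds .
\]
Therefore
\begin{equation}\label{key}
\frac{\|u_k-u\|_*}{2M}\le\max_{t}\|(S_k-S)(t)\,u(t)\|_p+\int_0^T\|(S_k-S)(s)\,K(s)u(s)\|_p\,ds .
\end{equation}
The integrand tends to $0$ for a.e.\ $s$ by Lemma \ref{conv} and is at most $2M\kappa(s)\|u(s)\|_p$, so the integral tends to $0$. Let the maximum be attained at $t_k$. Along any subsequence on which $t_k\to t$, Lemma \ref{conv} shows that $S_k(t_k)u(t_k)$ and $S(t_k)u(t_k)$ both converge to $S(t)u(t)$. So the maximum tends to $0$ too. This proves (b). \qed

\begin{remark}\label{vary}
We used only that $K(t)$ is a strongly measurable family of operators on $L^p$ with an integrable bound $\kappa$. Moreover, (b) allows data $u_{0,k}\to u_0$ in $L^p$, and such families $K_k$ with $\|K_k(t)\|\le\kappa(t)$ and $K_k(t)\to K(t)$ strongly for a.e.\ $t$. The right-hand side of \eqref{key} then gains the terms $\|u_{0,k}-u_0\|_p+M\int_0^T\|(K_k-K)u\|_p\,ds$, which tend to $0$.
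\end{remark}

\section{A remark on the uniqueness of weak solutions}\label{s:weak}

We close by showing that the condition $q\ge p'$ in the last assertion of Theorem \ref{main}(a) cannot simply be deleted, whatever the value of $p$. Nonuniqueness for Sobolev fields was established after \cite{DGS} by Modena and Sz\'ekelyhidi \cite{MS}; see also \cite{MSa}. We use the following case of a theorem of Bru\`e, Colombo and Kumar \cite[Theorem 1.1]{BCK}. For every $1\le p<\infty$ there is a compactly supported, divergence-free field
\[
v\in C\big([0,1];W^{1,1}\cap L^{p'}(\R^2;\R^2)\big)
\]
whose transport equation has two distinct weak solutions $\rho_1,\rho_2\in C([0,1];L^p(\R^2))$ with the same datum.

Let $T=1$, $j=2$ and $\gamma=0$. Choose $\theta,\chi\in C_c^\infty(\R^n)$ with $\theta\not\equiv0$ and $\chi=1$ on $\supp\theta$, and put
\[
b(t,x,r)=\big(0,\chi(x)v(t,r)\big),\qquad u^{(i)}(t,x,r)=\theta(x)\rho_i(t,r),\quad i=1,2 .
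\]
The field $b$ is triangular, compactly supported and divergence-free, and it belongs to $C([0,1];W^{1,1}\cap L^{p'})$. It thus meets all the hypotheses of \cite[Theorem 1.2]{DGS}. Integrating in $x$ the weak formulation for $\rho_i$ shows that $u^{(1)}$ and $u^{(2)}$ are distinct weak solutions of \eqref{E} in $C([0,1];L^p)$ with the same datum.

At most one of them satisfies \eqref{L}, so the implication from weak to Lagrangian solutions in \cite[Lemma 2.5]{DGS} needs an extra hypothesis, such as the one in Lemma \ref{dict}(i). Taking $b_k=b$ and alternating between $u^{(1)}$ and $u^{(2)}$ shows that stability also fails for arbitrary weak solutions.

\end{document}
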